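\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Elementary bifurcation analysis of a regularized MEMS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an electrostatic Micro-Electro Mechanical System (MEMS), a voltage pulls
an elastic membrane towards a rigid plate. The regularized model of Lindsay,
Lega, and Glasner prevents contact by a repulsive force of short range $\eps$.
Iuorio, Popovi\'c, and Szmolyan described its $S$-shaped curve of steady
states by geometric singular perturbation theory and blow-up.

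We derive that description using calculus and the implicit function theorem.
The $S$-shape follows from one identity for the time map, which holds for all
$\eps\in(0,1)$ and also shows that the folds disappear at a single critical
value of $\eps$. Two assertions of the original theorem turn out to be false,
and we correct them: the $L^2$-norm is not monotone along the entire middle
branch, and the $\eps^2\ln\eps$-term in the expansion of the lower fold value
has a different coefficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many Micro-Electro Mechanical Systems (MEMS) contain an elastic membrane that
is attracted to a ground plate by an applied voltage. In the classical model
\cite{PB02}, a large voltage drives the membrane onto the plate, at which
point the equation becomes singular. To describe the device beyond such
``touchdown'', Lindsay, Lega, and Glasner \cite{LLG14} added a repulsive term
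that represents a thin insulating layer. In one space dimension, and with
repulsion exponent $4$, the steady states of their model solve
\begin{equation}\label{eq:bvp}
u_{xx}=\frac{\lambda}{(1+u)^2}\bigg[1-\frac{\eps^2}{(1+u)^2}\bigg]
\quad\text{on }[-1,1],\qquad u(\pm1)=0.
\end{equation}
Here $u>-1$ is the deflection, $\lambda\ge0$ measures the square of the
voltage, and $\eps\in[0,1)$ measures the thickness of the layer.

The bifurcation diagram is drawn in the $(\lambda,\|u\|_2^2)$-plane. For
$\eps=0$, it is a curve that leaves the origin, folds once, and tends to the
point $B=(0,\frac23)$, which represents the singular profile $u=|x|-1$. For
small $\eps>0$, a second fold forms near $B$, and a third branch appears.
That picture was obtained in \cite{LLG14} from numerics, phase plane
arguments, and matched asymptotics. Iuorio, Popovi\'c, and Szmolyan
\cite[Theorem~1.1]{IPS19} treated it by combining blow-up transformations,
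Fenichel theory, the Exchange Lemma, and normal forms in three overlapping
regions of the diagram. We give a short proof of their theorem, in the
following corrected form.

\begin{theorem}\label{thm}
There is $\eps_0>0$ such that the following statements hold for
$\eps\in(0,\eps_0)$.
\begin{itemize}
\item[(i)] The solutions of \eqref{eq:bvp} form a simple $S$-shaped curve in
the $(\lambda,\|u\|_2^2)$-plane that starts at the origin. Two non-degenerate
folds, at $\lambda^*(\eps)$ and $\lambda_*(\eps)<\lambda^*(\eps)$, divide it
into a lower, a middle, and an upper branch. There are exactly three solutions
if $\lambda_*<\lambda<\lambda^*$, and exactly one if $0\le\lambda<\lambda_*$
or $\lambda>\lambda^*$.

\item[(ii)] On the lower and upper branches, $\|u\|_2^2$ increases strictly
with $\lambda$. On the middle branch, it decreases strictly with $\lambda$
for $\lambda\in[\frac1{10},\lambda^*]$ and for $\lambda$ close to
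$\lambda_*$, but it is not monotone on the whole branch.

\item[(iii)] There is a function $\Phi$, analytic near $(0,0)$, such that
$\lambda_*(\eps)=\eps\,\Phi(\eps,\eps\ln\eps)$. In particular, $\lambda_*$ is
smooth in $(\eps,\ln\eps)$, and $C^1$ in $\eps$ up to $\eps=0$. It satisfies
\begin{equation}\label{eq:fold}
\lambda_*(\eps)=\frac34\eps
-\bigg(\frac12\sqrt{\frac32}+\frac98\bigg)\eps^2\ln\eps+\OO(\eps^2).
\end{equation}
The function $\lambda^*$ is analytic in $\eps^2$ near $0$, so that
$\lambda^*(\eps)=\lambda_0^*+\lambda_1^*\eps^2+\OO(\eps^4)$.

\item[(iv)] Outside any fixed neighborhood of $B$, the lower and middle
branches are analytic perturbations of the curve for $\eps=0$. Uniformly on
the upper branch,
\begin{equation}\label{eq:upper}
\|u\|_2^2=2\bigg(1-\frac{\sqrt3}{3}\sqrt{\frac\eps\lambda}-2\eps
+\OO\big(\eps^{3/2}(1+\lambda^{-1/2})\big)\bigg).
\end{equation}
\end{itemize}
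\end{theorem}

\begin{remark}\label{rem:diff}
We refer to the arXiv version of \cite{IPS19} throughout. The theorem stated
there cannot be proved verbatim, for the following reasons.
\begin{itemize}
\item[(a)] It asserts that $\|u\|_2^2$ decreases with $\lambda$ on the whole
middle branch. Proposition~\ref{prop:middle} disproves this.
\item[(b)] It has $\sqrt{3/2}$ in place of $\frac12\sqrt{3/2}$ in
\eqref{eq:fold}. Remark~\ref{rem:factor} locates the lost factor.
\item[(c)] It gives the remainder in \eqref{eq:upper} as
$\OO(\eps^{3/2}\ln\eps)$. Our estimate implies that bound when $\lambda$ stays
away from zero. Remark~\ref{rem:unif} shows that the bound fails at
$\lambda=\eps$.
\end{itemize}
All other assertions of \cite[Theorem~1.1]{IPS19} are contained in
Theorem~\ref{thm}, which moreover needs no upper bound on $\lambda$.
\end{remark}

Our proof uses the time map $T$ of \eqref{eq:bvp}, which already appears in
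\cite{LLG14}. Counting the critical points of a time map through a combination
of its derivatives is a classical idea; see Smoller and Wasserman \cite{SW81}.
The closest earlier work in that direction is by Lao, Pan, and Xing
\cite{LPX21}, who showed that the curve in the $(\lambda,\|u\|_\infty)$-plane
is $S$-shaped for $\eps$ up to about $0.25$, and monotone from about $0.29$ on.
(We quote that result from memory, have not been able to compare proofs, and
do not use it.) Liang and Pan \cite{LP} treat a quasilinear variant by time
maps, total positivity, and Sturm's theorem.

The main observation here is that, in terms of a suitable energy $E$, the
combination $ET'+\frac32T$ is visibly convex after a change of variable. This
bounds the number of folds by two for all $\eps$ at once. Each fold can then
be computed locally, and no regions have to be matched. We use no result from
the works cited above.

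Section~\ref{sec:time} introduces the time map and two facts about the norm.
Section~\ref{sec:convex} contains the convexity argument.
Theorem~\ref{thm} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:disc} closes with some comments.

\section{Time Map Formulation}\label{sec:time}

For $\lambda=0$, the only solution is $u=0$. Let $\lambda>0$ and $0<\eps<1$,
and write $v=1+u$. Since $v_{xx}>0$ wherever $v>\eps$, we have $v<1$ on
$(-1,1)$. At a point where $v$ takes its minimum $a$, we have $v_{xx}\ge0$,
whence $a\ge\eps$. Equality would force $v\equiv\eps$, by uniqueness for the
initial value problem. Thus $\eps<a<1$, and $v$ is strictly convex. By
uniqueness again, $v$ is symmetric about its minimum point, which must
therefore be $x=0$. We work on $0\le x\le1$ from now on.

The function $g(z)=z-\frac13z^3$ maps $[0,1]$ increasingly onto $[0,\frac23]$.
We set
\[
z=\frac\eps v,\qquad t=g(z),\qquad q=\frac\eps a,\qquad
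b=g(\eps),\qquad E=g(q).
\]
As $a$ decreases from $1$ to $\eps$, the energy $E$ increases from $b$ to
$\frac23$. We also write
\begin{equation}\label{eq:h}
h=\tfrac23-E=\tfrac13(1-q)^2(2+q).
\end{equation}
Multiplying \eqref{eq:bvp} by $v_x$ and integrating, we find
\begin{equation}\label{eq:energy}
v_x^2=\frac{2\lambda}{\eps}(E-t).
\end{equation}
The solution with $v(0)=a$ and $v_x(0)=0$ satisfies $v(1)=1$ if and only if
$\int_a^1\dd v/v_x=1$, that is, if and only if
\begin{equation}\label{eq:T}
\lambda=\tfrac12\eps^3T(E)^2,\qquad\text{where}\quad
T(E)=\int_\eps^q\frac{\dd z}{z^2\sqrt{E-g(z)}}
=\int_b^E\frac{k(t)\dd t}{\sqrt{E-t}}.
\end{equation}
The kernel $k(t)=z^{-2}(1-z^2)^{-1}$ is smooth on $(0,\frac23)$ and does not
depend on $\eps$.

Hence \emph{the solutions with $\lambda>0$ are in one-to-one correspondence
with the values $E\in(b,\frac23)$}. The substitution $t=b+(E-b)\tau$ shows
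that $T$ is smooth in $(E,b)$, and gives the first of the limits
\begin{equation}\label{eq:limits}
T\to0\quad\text{as }E\to b,\qquad T\to\infty\quad\text{as }E\to\tfrac23.
\end{equation}
The second follows from Fatou's lemma, as $\frac23-g$ has a double zero at
$z=1$.

Factoring $g(q)-g(z)$, we may also write \eqref{eq:energy} as
\begin{equation}\label{eq:PQ}
v_x=P\sqrt{\Big(1-\frac av\Big)Q},\qquad\text{with}\quad
P=\sqrt{\frac{2\lambda E}{\eps}},\quad Q=1-\frac{z(q+z)}{3-q^2}.
\end{equation}
Since $q+z\le2\le3-q^2$, we have
\begin{equation}\label{eq:Qbound}
1-\frac\eps v\le Q\le1.
\end{equation}
In this notation, \eqref{eq:T} becomes
\begin{equation}\label{eq:P}
P=\int_a^1\frac{\dd v}{\sqrt{(1-a/v)Q}},\qquad
\lambda=\frac{3aP^2}{2(3-q^2)}.
\end{equation}
The same formulas describe the solutions for $\eps=0$, with $0<a<1$, $q=0$,
$Q=1$, and $P=\sqrt{2\lambda/a}$.

We will need two facts about $N=\|u\|_2^2$. The first is an estimate that is
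valid along the whole curve.

\begin{lemma}\label{lem:norm}
For $0\le\eps<a<1$,
\[
\frac N2=(1-a)^2-\frac JP,\qquad\text{where }J=\frac23+\OO(a)
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Integrate $(1-a)^2-(1-v)^2=(v-a)(2-a-v)$ over $0\le x\le1$. By \eqref{eq:PQ},
the result is $J/P$, where
\begin{equation}\label{eq:J}
J=\int_a^1(2-a-v)\,\psi\dd v,\qquad \psi=\sqrt{v(v-a)/Q}.
\end{equation}
By \eqref{eq:Qbound}, $v-a\le\psi\le v$. Hence
$J=\int_0^1(2-v)v\dd v+\OO(a)=\frac23+\OO(a)$.
\end{proof}

The second is a comparison principle in terms of the boundary slope
\begin{equation}\label{eq:p}
p(E)=v_x(1)=\eps\,T(E)\sqrt{E-b}.
\end{equation}

\begin{lemma}\label{lem:comp}
If $E_1<E_2$ and $p(E_1)\le p(E_2)$, then $N(E_1)<N(E_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $v_x^2=p^2\big(1-\frac{t-b}{E-b}\big)$. The second
solution is therefore strictly steeper than the first at every height $v<1$
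that both attain. It follows that it attains that height at a smaller distance
$\int_v^1\dd v/v_x$ from $x=1$. Thus $u_2<u_1<0$ on $(-1,1)$.
\end{proof}

\section{A Convexity Property of the Time Map}\label{sec:convex}

The folds of the solution curve are critical points of $T$. In this section,
we count these for all $\eps\in(0,1)$.

\begin{proposition}\label{prop:S}
There is $\eps_c\in(0,1/\sqrt2\,]$ with the following properties. If
$0<\eps<\eps_c$, then $T'$ has exactly two zeros $E^*<E_*$. Both are simple,
and $T'$ is negative between them and positive elsewhere. If
$\eps_c\le\eps<1$, then $T$ is strictly increasing.
\end{proposition}

\begin{proof}
Differentiating $T(E)=\sqrt E\int_{b/E}^1k(E\tau)(1-\tau)^{-1/2}\dd\tau$, we
obtain
\begin{equation}\label{eq:key}
H:=ET'+\frac32T=\frac{b\,k(b)}{\sqrt{E-b}}
+\int_b^E\frac{M(t)\dd t}{\sqrt{E-t}},\qquad M=2k+tk'.
\end{equation}
Since $\mathrm dz/\mathrm dt=(1-z^2)^{-1}$, we have
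\begin{equation}\label{eq:M}
k'(t)=\frac{2(2z^2-1)}{z^3(1-z^2)^3},\qquad\text{and hence}\qquad
M(t)=\frac23\,\frac{1+z^2}{(1-z^2)^3}.
\end{equation}
(The coefficient $\frac32$ in \eqref{eq:key} is chosen to cancel the double
pole of $k$ at $t=0$.) Now $M$ is a power series in $z$ with non-negative
coefficients, and $z$ is an increasing convex function of $t$. Thus $M'\ge0$
and $M''\ge0$. In terms of $r=\sqrt{E-b}$, \eqref{eq:key} reads
\[
H=\frac{b\,k(b)}{r}+\int_0^1\frac{r\,M(b+r^2\tau)}{\sqrt{1-\tau}}\dd\tau.
\]
The first term is strictly convex in $r$. The numerator of the integrand has
second derivative $6r\tau M'+4r^3\tau^2M''\ge0$. So $\mathrm dH/\mathrm dr$
is strictly increasing. As
\[
\big(E^{5/2}T'\big)'=E^{3/2}\,\frac{\mathrm dH}{\mathrm dE}
=\frac{E^{3/2}}{2r}\,\frac{\mathrm dH}{\mathrm dr},
\]
there is $E_0\in[b,\frac23]$ such that $E^{5/2}T'$ has negative derivative for
$E<E_0$ and positive derivative for $E>E_0$. By \eqref{eq:limits}, $T'$ takes
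positive values arbitrarily close to both ends of $(b,\frac23)$. Consequently,
if $T'$ is negative somewhere, it has exactly two zeros, both simple, with the
stated signs. Otherwise, it can vanish only at $E_0$, and $T$ is strictly
increasing.

It remains to describe the open set $\mathcal E$ of those $\eps$ for which
$T'$ is negative somewhere. Recall that $T$ depends on $\eps$ only through
$b=g(\eps)$. For $b_1<b_2<E$, \eqref{eq:T} gives
\[
T'(E;b_1)=T'(E;b_2)-\frac12\int_{b_1}^{b_2}\frac{k(t)\dd t}{(E-t)^{3/2}}.
\]
Therefore, $\eps\in\mathcal E$ implies $(0,\eps)\subset\mathcal E$. The
integral diverges as $b_1\to0$, because $k(t)\sim t^{-2}$; so $\mathcal E$ is
not empty. Finally, if $\eps\ge1/\sqrt2$, then $k'\ge0$ on $[b,\frac23)$, and
\eqref{eq:key} yields $ET'\ge\frac12T>0$. Hence $\mathcal E=(0,\eps_c)$ with
$0<\eps_c\le1/\sqrt2$.
\end{proof}

\section{Branches and Folds -- Proof of Theorem~\ref{thm}}\label{sec:proof}

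Let $\eps<\eps_c$. The lower, middle, and upper branches are given by
$E\le E^*$, $E^*\le E\le E_*$, and $E\ge E_*$, respectively. By \eqref{eq:T},
\eqref{eq:limits}, and Proposition~\ref{prop:S}, $\lambda$ rises from $0$ to a
non-degenerate local maximum $\lambda^*$ on the first, falls to a
non-degenerate local minimum $\lambda_*>0$ on the second, and rises to
infinity on the third. This gives the number of solutions. The curve starts at
the origin, since $N\le2(1-a)^2\to0$ as $E\to b$. If $E_1<E_2$ yield the same
$\lambda$, then $p(E_1)<p(E_2)$ by \eqref{eq:p}, and so $N(E_1)<N(E_2)$ by
Lemma~\ref{lem:comp}. The curve is therefore simple, and its branches are
ordered as their names suggest. This proves~(i).

By \eqref{eq:p}, $p'>0$ wherever $T'\ge0$, and hence also near $E_*$.
Lemma~\ref{lem:comp} shows that $N$ increases strictly with $E$ on the lower
branch, on the upper branch, and near $E_*$. This proves the corresponding
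statements in~(ii); the remaining ones are Proposition~\ref{prop:middle}
below. From now on, $\eps$ is sufficiently small.

\subsection{The fold at $\lambda_*$}

We first isolate the singular part of $T$ at $(h,\eps)=(0,0)$. The logarithmic
form of the passage time near a saddle is classical; we include a proof.

\begin{lemma}\label{lem:log}
There are functions $C(h)$ and $D(h,\eps)$, analytic near the origin and with
$C(0)=1$, such that for small $h,\eps>0$,
\begin{equation}\label{eq:Texp}
T=\frac1{\eps\sqrt E}-\frac{\ln\eps}{2E^{3/2}}-\frac12C(h)\ln h+D(h,\eps).
\end{equation}
\end{lemma}

\begin{proof}
Near $z=1$, we use the analytic coordinate $y=(1-z)\sqrt{(2+z)/3}$. Then
$E-g(z)=y^2-h$ and $-z^{-2}\dd z=\phi(y)\dd y$, where $\phi$ is analytic on
some closed disc $|y|\le y_1$ and $\phi(0)=1$. Fix $z_0<1$ close to $1$, with
$y_0=y(z_0)<y_1$, and split the $z$-integral in \eqref{eq:T} at $z_0$.

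On $[\eps,z_0]$, the integrand equals
$E^{-1/2}z^{-2}+\frac12E^{-3/2}z^{-1}+R(z,E)$, where $R$ is analytic near
$[0,z_0]\times\{\frac23\}$. Integration gives the first two terms of
\eqref{eq:Texp}, plus an analytic function of $(h,\eps)$.

On $[z_0,q]$, we substitute $y=\sqrt h\cosh\theta$. The integral becomes
$\frac12\int_{-\Theta}^{\Theta}\phi(\sqrt h\cosh\theta)\dd\theta$, where
\[
\tfrac12\sqrt h\,\mathrm e^{\pm\Theta}=\rho_\pm
:=\tfrac12\Big(y_0\pm\sqrt{y_0^2-h}\Big).
\]
The series $\phi(\alpha+\beta)=\sum c_{ij}\alpha^i\beta^j$ converges
absolutely and uniformly for $|\alpha|+|\beta|\le y_1$. Inserting
$\alpha=\frac12\sqrt h\,\mathrm e^{\theta}$ and
$\beta=\frac12\sqrt h\,\mathrm e^{-\theta}$ and integrating term by term, we
obtain
\[
\Theta\sum_ic_{ii}(\rho_+\rho_-)^i
+\sum_{i\ne j}c_{ij}\,\frac{\rho_+^i\rho_-^j-\rho_-^i\rho_+^j}{2(i-j)}.
\]
For small complex $h$, the functions $\rho_\pm$ are analytic and satisfy
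$|\rho_+|+|\rho_-|<y_1$. Both sums are thus analytic in $h$. We call the first
one $C(h)$, so that $C(0)=c_{00}=1$. Since
$\Theta=\ln(2\rho_+)-\frac12\ln h$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:fold}
The statements on $\lambda_*$ in Theorem~\ref{thm}(iii) hold. Moreover,
$h_*=\frac23-E_*$ satisfies $h_*/\eps\to(2/3)^{3/2}$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Put $h=\eps\eta$, so that $E=\frac23-\eps\eta$. By \eqref{eq:Texp},
$\eps T=S(\eta,\eps,\eps\ln\eps)$, where
\[
S(\eta,\eps,\ell)=E^{-1/2}-\frac\ell2\big(E^{-3/2}+C(h)\big)
+\eps\Big(D(h,\eps)-\frac12C(h)\ln\eta\Big).
\]
We regard $\ell$ as an independent variable. Then $S$ is analytic near every
point $(\eta,0,0)$ with $\eta>0$. Moreover, $\partial_\eta S=\eps G$, where
$G$ is analytic and
\[
G(\eta,0,0)=\frac12\Big(\frac32\Big)^{3/2}-\frac1{2\eta}.
\]
This function vanishes at $\eta_0=(2/3)^{3/2}$, with positive derivative. The
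implicit function theorem provides an analytic solution $\eta(\eps,\ell)$ of
$G=0$ with $\eta(0,0)=\eta_0$. For $\ell=\eps\ln\eps$, that solution is a local
minimum of $T$. By Proposition~\ref{prop:S}, it corresponds to $E_*$.

Hence $\lambda_*=\eps\Phi(\eps,\eps\ln\eps)$, with
$\Phi(\eps,\ell)=\frac12S(\eta(\eps,\ell),\eps,\ell)^2$. At $\eps=0$, $S$ does
not depend on $\eta$, and
\[
\Phi(0,\ell)=\frac12\bigg[\sqrt{\frac32}
-\frac\ell2\Big(\Big(\frac32\Big)^{3/2}+1\Big)\bigg]^2
=\frac34-\bigg(\frac98+\frac12\sqrt{\frac32}\bigg)\ell+\OO(\ell^2).
\]
As $\Phi(\eps,\ell)=\Phi(0,\ell)+\OO(\eps)$ and $(\eps\ln\eps)^2=\OO(\eps)$,
we obtain \eqref{eq:fold}. Finally,
$\mathrm d\lambda_*/\mathrm d\eps
=\Phi+\eps\,\partial_\eps\Phi+\eps(1+\ln\eps)\,\partial_\ell\Phi$ tends to
$\frac34$ as $\eps\to0$. So $\lambda_*$ is $C^1$ up to $\eps=0$.
\end{proof}

\begin{remark}\label{rem:factor}
By \eqref{eq:h}, the distance $1-q$ between the turning point of an orbit and
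the saddle is of order $\sqrt h$. In \cite[Section~4.2]{IPS19}, the
corresponding distance $u_2^{\rm out}-1$ is instead expanded linearly in the
shooting parameter $\Delta w$ and in $\eps$, although $h$ itself is linear in
these to leading order. That doubles the logarithm contributed by the saddle,
and accounts exactly for the discrepancy in Remark~\ref{rem:diff}(b).
\end{remark}

\subsection{The lower and middle branches}

Here, we parametrize solutions by $a$, which remains meaningful at $\eps=0$.
In that case, \eqref{eq:PQ} and \eqref{eq:P} give
\begin{equation}\label{eq:zero}
P=\sqrt{1-a}\,(1+aL),\qquad \lambda=\tfrac12aP^2,\qquad p=(1-a)(1+aL),
\end{equation}
where
\[
L(a)=\frac{\operatorname{artanh}\sqrt{1-a}}{\sqrt{1-a}}
=\sum_{n\ge0}\frac{(1-a)^n}{2n+1}.
\]
The next result completes~(iii), and is the precise form of the first
statement in~(iv).

\begin{proposition}\label{prop:reg}
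\leavevmode
\begin{itemize}
\item[(a)] For every $a_0\in(0,1)$, the quantities $\lambda$, $N$, and $p$ are
analytic in $(a,\eps^2)$ near $[a_0,1]\times\{0\}$.
\item[(b)] For $\eps=0$, $\lambda$ has a unique critical point $a^*\in(0,1)$,
which is a non-degenerate maximum. It continues to the fold at
$\lambda^*(\eps)$, which is analytic in $\eps^2$.
\item[(c)] For every neighborhood $U$ of $B$, there is $a_0>0$ such that, for
all small $\eps\ge0$, the points of the lower and middle branches with $a<a_0$
lie in $U$.
\end{itemize}
\end{proposition}

Note that $a=\OO(\eps)$ at $E_*$, by \eqref{eq:h} and
Proposition~\ref{prop:fold}. For small $\eps$, the range $a_0\le a\le1$
therefore does not meet the upper branch.

\begin{proof}
(a) Substitute $v=a+(1-a)s^2$, and put $W=\sqrt{v/Q}$ and $I=\int_0^1W\dd s$.
Then \eqref{eq:PQ} becomes $P\dd x=2\sqrt{1-a}\,W\dd s$, so that
\[
\lambda=\frac{6a(1-a)}{3-q^2}\,I^2,\qquad
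N=\frac2I\int_0^1(1-v)^2W\dd s,\qquad
p=2(1-a)I\sqrt{Q|_{v=1}}.
\]
The claim follows, since $W$ is positive and analytic in $(s,a,\eps^2)$ near
$[0,1]\times[a_0,1]\times\{0\}$.

(b) By \eqref{eq:zero}, the positive function $\mu=\sqrt{2\lambda}=\sqrt a\,P$
tends to zero at both ends of $(0,1)$, and it satisfies
\[
a\mu_a-\tfrac32\mu=-\sqrt{a/(1-a)}.
\]
Differentiation shows that $\mu_{aa}<0$ wherever $\mu_a=0$. So there is
exactly one critical point, and it is a non-degenerate maximum. By (a) and the
implicit function theorem, it continues to a local maximum of $\lambda$ that
depends analytically on $\eps^2$. By Proposition~\ref{prop:S}, that maximum
is $\lambda^*$.

(c) On the branches in question, \eqref{eq:h} and Proposition~\ref{prop:fold}
give $1-q\ge\sqrt{h_*}\ge\eps=aq$. Thus $1-q\ge a/(1+a)$, and
$a-\eps=a(1-q)\ge a^2/2$. (The last bound is trivial for $\eps=0$.) By
\eqref{eq:Qbound} and \eqref{eq:P},
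\[
1-a\le P\le\int_a^1\frac{(v-a)+a}{\sqrt{(v-a)(v-\eps)}}\dd v
\le1+a\ln\frac4{a-\eps}\le1+a\ln\frac8{a^2}.
\]
Now \eqref{eq:P} and Lemma~\ref{lem:norm} yield $\lambda=\OO(a)$ and
$N=\frac23+\OO(a|\ln a|)$ as $a\to0$, uniformly in $\eps$.
\end{proof}

We can now finish the proof of~(ii). Recall that $\lambda$ increases with $a$
along the middle branch.

\begin{proposition}\label{prop:middle}
For small $\eps>0$, $N$ is a strictly decreasing function of $\lambda$ on the
part $\lambda\ge\frac1{10}$ of the middle branch, but not on the whole branch.
\end{proposition}

\begin{proof}
Let $\eps=0$ first. The function $L$ is positive and decreasing, and
$L(\frac17)=\sqrt{7/6}\,\ln(\sqrt7+\sqrt6)<\frac95$. By \eqref{eq:zero},
\[
2p_a=(2-3a)L-3<\tfrac{11}7\cdot\tfrac95-3<0\qquad\text{for }\tfrac17\le a\le1.
\]
Also, $\lambda<\frac3{49}(\frac{44}{35})^2<\frac1{10}$ at $a=\frac17$, while
$\lambda>\frac18$ at $a=\frac12$; hence $a^*>\frac17$. These inequalities
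persist for small $\eps$, by Proposition~\ref{prop:reg}. The part
$\lambda\ge\frac1{10}$ of the middle branch thus lies in $a>\frac17$, where
$p$ increases with $E$. Lemma~\ref{lem:comp} gives the first claim.

For $\eps=0$ and $a\to0$, \eqref{eq:zero} gives $P=1+\frac12a|\ln a|+\OO(a)$.
By Lemma~\ref{lem:norm},
\[
N=\tfrac23+\tfrac23\,a|\ln a|+\OO(a).
\]
The curve for $\eps=0$ therefore approaches $B$ \emph{from above}, and we can
fix $0<a_1<a_2<a^*$ with $N|_{a=a_1}<N|_{a=a_2}$. For small $\eps>0$, this
inequality persists, and both points lie on the middle branch. Since also
$\lambda|_{a=a_1}<\lambda|_{a=a_2}$, the second claim follows.
\end{proof}

\begin{remark}
The effect is small, and easily missed in a plot. For $\eps=0$, the values
$a=0.01$ and $a=0.04$ give $(\lambda,N)\approx(0.005,\,0.684)$ and
$(0.023,\,0.693)$, respectively.
\end{remark}

\subsection{The upper branch}

Only the expansion in~(iv) is left.

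\begin{proposition}
Equation~\eqref{eq:upper} holds uniformly on the upper branch.
\end{proposition}

\begin{proof}
On that branch, $0<h\le h_*=\OO(\eps)$. Hence $q=1+\OO(\sqrt\eps)$ by
\eqref{eq:h}, and
\[
a=\frac\eps q=\eps+\OO(\eps^{3/2}),\qquad
\frac1P=\sqrt{\frac{\eps}{2\lambda E}}
=\frac{\sqrt3}2\sqrt{\frac\eps\lambda}\,\big(1+\OO(h)\big).
\]
Substituting into Lemma~\ref{lem:norm}, we obtain \eqref{eq:upper}.
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\begin{remark}\label{rem:unif}
The factor $\lambda^{-1/2}$ in the remainder cannot be dropped. Take
$\lambda=\eps$ on the upper branch. Then $\eps T=\sqrt2>\sqrt{3/2}$, so
\eqref{eq:Texp} forces $h$ to be exponentially small in $1/\eps$. In
\eqref{eq:J}, the quotient $(\psi-v)/a$ is bounded by $1$ in modulus, and it
tends to $-\frac14$ for each fixed $v$. By dominated convergence,
$J=\frac23-\frac12\eps-\frac38\eps+o(\eps)$. The remainder in \eqref{eq:upper}
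therefore equals $\frac{7\sqrt3}{16}\eps+o(\eps)$, which is not
$\OO(\eps^{3/2}\ln\eps)$.
\end{remark}

\section{Discussion and Outlook}\label{sec:disc}

The global shape of the diagram rests on the identities \eqref{eq:key} and
\eqref{eq:M}, in which $\eps$ need not be small. As a result,
Theorem~\ref{thm}(i) holds precisely for $0<\eps<\eps_c$, while
\eqref{eq:bvp} has a unique solution for every $\lambda$ if
$\eps_c\le\eps<1$. Such a threshold was observed numerically in \cite{LLG14}.

The two logarithms in \eqref{eq:Texp} come from the $z^{-1}$-term of the
integrand and from the saddle at $z=1$. They correspond to the two sources of
logarithmic terms identified in \cite{IPS19}, namely a resonance in one
blow-up chart and a saddle passage in the other. All further terms in
\eqref{eq:fold} are Taylor coefficients of $\Phi$, and the resulting series in
$\eps$ and $\eps\ln\eps$ converges.

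Our argument depends on the reduction of \eqref{eq:bvp} to a quadrature. It
does not apply to the fourth-order beam model, or to radial solutions in
higher dimensions. For those problems, the geometric approach of \cite{IPS19}
remains a natural candidate.

\end{document}
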